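\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title[5-canonical birationality]{A short proof of 5-canonical birationality for Gorenstein 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Chen, Chen and Zhang that the
$m$-canonical map of a minimal Gorenstein 3-fold of general type is a
birational morphism for $m\ge 5$. The main step is to find four roots
of a Hilbert polynomial of degree at most three.
\end{abstract}
\maketitle

\section{\bf Introduction}

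A basic question in the classification of varieties of general type is
which pluricanonical maps $\Phi_m:=\Phi_{|mK_X|}$ are birational. For
surfaces, Bombieri \cite{Bom} showed that every $m\ge5$ will do. This
note concerns the same question for minimal Gorenstein 3-folds.

For smooth minimal 3-folds, the work of Wilson \cite{Wilson} was
followed by that of Benveniste \cite{Ben} ($m\ge8$), Matsuki
\cite{Matsuki} ($m=7$), and M.~Chen \cite{6map} and Lee \cite{Lee1}
($m=6$). Lee \cite{Lee1,Lee2} also showed that $|mK_X|$ is free for
$m\ge4$, allowing Gorenstein singularities. The case $m=5$ was first
known when $K_X^3>2$ or $p_g(X)>2$ (see \cite[Theorem 3.1]{ChenII}).
It was settled by J.~A.~Chen, M.~Chen and D.-Q.~Zhang, whose theorem
we reprove here.

\begin{thm}[\cite{CCZ}]\label{main}
Suppose that $X$ is a complex projective Gorenstein 3-fold with
canonical singularities, and that $K_X$ is nef and big. Then, for every
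$m\ge5$, the map $\Phi_m$ is a morphism and is birational onto its
image.
\end{thm}

The proof in \cite{CCZ} has six main cases, according to the dimension
of the canonical or bicanonical image, and most of them divide further.
It restricts linear systems to surfaces and then to curves. Reider's
theorem does much of the work, but $K_X^3=2$ and pencils of surfaces
with $(K^2,p_g)=(1,2)$ or $(2,3)$ need special arguments. The range
$m\ge6$ is quoted from earlier papers.

Our proof has two cases, and each covers all $m\ge5$ at once. When
$p_g(X)>0$, the pair $(\Phi_{m-1},\Phi_m)$ presents the canonical model
as a finite cover of a normal 3-fold to which $K_X$ descends as a
Cartier divisor. The Hilbert polynomial of the trace-zero sheaf of this
cover turns out to have four roots, so the cover has degree one. No
surface or curve in $X$ has to be examined. When $p_g(X)=0$, a count of
holomorphic forms yields a fibration over a curve of genus at least 2,
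and Bombieri's theorem applies directly.

\begin{exmp}
The following well-known example (see \cite[Example 3.7]{ChenII}) shows
where the number 5 comes from. Let $f:X\to\bP^3$ be the double cover
branched along a smooth surface of degree 10. Then
$\omega_X=f^*\OO(1)$, so $|kK_X|$ is free for all $k\ge1$. The
trace-zero sheaf is $\EE=\OO(-5)$, and
$$\chi(\EE(k))=\tfrac16(k-2)(k-3)(k-4).$$
The maps $\Phi_2,\Phi_3,\Phi_4$ have degree 2, and they use up the
three roots of this cubic.
\end{exmp}

\begin{setup}{\bf Reduction to birationality.}\label{free}
As in \cite{CCZ}, we take freeness from Lee's theorem
\cite{Lee1,Lee2}: {\it for $X$ as in Theorem \ref{main}, the system
$|kK_X|$ is base point free for all $k\ge4$.} Only birationality
remains to be proved. For $m=5$ our argument uses the freeness of both
$|4K_X|$ and $|5K_X|$, whereas that of \cite{CCZ} uses only the latter.
We quote no birationality theorem for 3-folds and no result of
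\cite{CCZ}.
\end{setup}

\begin{setup}{\bf Change of model.}\label{models}
By the base point free theorem \cite[Theorem 3.3]{K-M}, there is a
crepant birational morphism $X\to X_{\rm can}$ onto the canonical model,
whose singularities are canonical and whose canonical divisor is
Cartier and ample. By Reid \cite{Reid83}, there is also a projective
crepant birational morphism $T\to X$ with $T$ terminal, and $K_T$ is
again Cartier. The pluricanonical systems of $T$, $X$ and
$X_{\rm can}$ correspond under pull-back. Their freeness and
birationality may therefore be checked on any of these models.
\end{setup}

\noindent{\bf Sources of the method.}
Counting roots of a Hilbert polynomial is a familiar way to produce
sections; see for instance Koll\'ar \cite{Ko}. The trace splitting is a
standard tool for pluricanonical systems on covers, as in Gallego and
Purnaprajna \cite{GP}, and \cite{CCZ} uses it to compute the
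irregularity of a double plane. What we add is the combination of these
two devices on the image of two consecutive pluricanonical maps
(Proposition \ref{key}). The techniques of Section 4 are classical.
Restriction to two fibers of an irrational pencil also occurs in
\cite{CCZ}, and irregular 3-folds are treated in much greater
generality in \cite{Ko} and by Chen and Hacon \cite{CH}.

\section{\bf Notation and standard facts}

All varieties are irreducible and defined over $\CC$. A {\it fibration}
is a surjective morphism with connected fibers. For a coherent sheaf
$\EE$ and a Cartier divisor $D$, we write $\EE(D)=\EE\otimes\OO(D)$.

\begin{setup}\label{vanishing}
For $X$ as in Theorem \ref{main}, the Kawamata--Viehweg vanishing
theorem (see \cite[\S1-2]{KMM}) reads
$$H^i(X,kK_X)=0\qquad(i>0,\ k\ge2).$$
\end{setup}

\begin{setup}\label{chi}
Let $T$ be as in \ref{models}, and let $\rho:V\to T$ be a projective
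resolution which is an isomorphism outside the finite set
$\operatorname{Sing}(T)$. Since $K_T$ is nef, Miyaoka's inequality
\cite{Miyaoka} says that
$$\rho^*K_T\cdot(3c_2(V)-K_V^2)\ge0.$$
Here $\rho^*K_T\cdot K_V^2=K_T^3>0$, because $K_V-\rho^*K_T$ lies over
finitely many points. Since $K_T$ is Cartier, Riemann--Roch
\cite[Corollary 10.3]{YPG} gives
$24\chi(\OO_V)=-\rho^*K_T\cdot c_2(V)$. We obtain the well-known
inequality
$$\chi(\OO_V)<0.$$
\end{setup}

\begin{setup}\label{trace}
Let $f:X\to Y$ be a finite surjective morphism of degree $d$ between
normal projective varieties. As $Y$ is normal, the trace of
$\CC(X)/\CC(Y)$ sends $f_*\OO_X$ to $\OO_Y$, and
$\frac1d\operatorname{Tr}$ splits the inclusion
$\OO_Y\subset f_*\OO_X$. Thus
$$f_*\OO_X=\OO_Y\oplus\EE,$$
where the {\it trace-zero sheaf} $\EE$ is coherent and torsion free of
rank $d-1$. By the finiteness of $f$ and the projection formula,
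\begin{equation}\label{split}
H^i(X,f^*D)=H^i(Y,D)\oplus H^i(Y,\EE(D))
\end{equation}
for all $i$ and all Cartier divisors $D$ on $Y$. The first summand is
embedded by $f^*$.
\end{setup}

\begin{setup}\label{classical}
The next three theorems, like \ref{chi}, are needed only when
$p_g(X)=0$. Let $V$ be a smooth projective variety.

(a) (Castelnuovo--de Franchis; see \cite{Cat} for arbitrary dimension.)
If two linearly independent holomorphic 1-forms on $V$ have zero wedge
product, then $V$ has a fibration onto a smooth curve of genus at
least 2.

(b) (Kawamata \cite[Theorem 1]{Ka}.) If $h:V\to B$ is a fibration onto
a smooth curve and $m\ge1$, then the vector bundle
$h_*(\omega_{V/B}^{\otimes m})$ is semipositive. In particular, its
quotient line bundles have non-negative degree.

(c) (Bombieri \cite{Bom}.) The $m$-canonical map of a smooth projective
surface of general type is birational onto its image for $m\ge5$.
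\end{setup}

\section{\bf The case $p_g\ge1$}

We begin with a birationality criterion that holds in every dimension.

\begin{prop}\label{key}
Let $L$ be an ample Cartier divisor on a normal projective variety $X$
of dimension $n$, and let $m\ge2$ be an integer. Assume that
\begin{itemize}
\item[(i)] $H^0(X,L)\ne0$;
\item[(ii)] $|(m-1)L|$ and $|mL|$ are base point free;
\item[(iii)] $H^i(X,(m-j)L)=0$ for $i>0$ and $j=0,1,\dots,n$.
\end{itemize}
Then $\Phi_{|mL|}$ is birational onto its image.
\end{prop}

\begin{proof}
Consider the morphism
$$\psi=(\Phi_{|(m-1)L|},\Phi_{|mL|}):X\longrightarrow\bP^a\times\bP^b.$$
A non-zero section of $L$ embeds $H^0(X,(m-1)L)$ in $H^0(X,mL)$. So, as
a rational map, $\Phi_{|(m-1)L|}$ is $\Phi_{|mL|}$ followed by a linear
projection. It is therefore enough to show that $\psi$ is birational
onto its image.

Let $Y$ be the normalization of $\psi(X)$. Since $X$ is normal and $L$
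is ample, $\psi$ induces a finite surjective morphism $f:X\to Y$. Let
$\EE$ be its trace-zero sheaf. We have to prove that $\EE=0$.

Let $G$ and $H$ be the pull-backs to $Y$ of general hyperplanes of
$\bP^a$ and $\bP^b$ respectively, and put $A:=H-G$. These are Cartier
divisors, and
$$f^*H\sim mL,\qquad f^*A\sim L.$$
As $f$ is finite and surjective, $A$ is ample.

Every section of $mL$ is the pull-back of a linear form on $\bP^b$, and
hence comes from $H^0(Y,H)$. By \eqref{split}, $H^0(Y,\EE(H))=0$. Since
$\EE$ is torsion free, a non-zero section of $H-D$ embeds $\EE(D)$ in
$\EE(H)$. Thus, for every Cartier divisor $D$ on $Y$,
\begin{equation}\label{below}
H^0(Y,H-D)\ne0\quad\Longrightarrow\quad H^0(Y,\EE(D))=0.
\end{equation}

We apply \eqref{below} twice. First, $H-A=G$ is effective, so
$H^0(Y,\EE(A))=0$. Then \eqref{split} and (i) give
$$H^0(Y,A)=H^0(X,L)\ne0.$$
Consequently we may also take $D=H-jA$ in \eqref{below}, and we get
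$$H^0(Y,\EE(H-jA))=0\qquad(j\ge0).$$

For $i>0$ and $0\le j\le n$, the group $H^i(Y,\EE(H-jA))$ is a direct
summand of $H^i(X,(m-j)L)$ by \eqref{split}, so it vanishes by (iii).
Hence the Hilbert polynomial
$$Q(t):=\chi(Y,\EE(H+tA))$$
vanishes at $t=0,-1,\dots,-n$. Its degree is at most $\dim Y=n$, so
$Q=0$. For $t\gg0$, Serre's theorems show that $\EE(H+tA)$ is globally
generated and that $h^0(Y,\EE(H+tA))=Q(t)=0$. Therefore $\EE=0$.
\end{proof}

\begin{thm}\label{positive}
Let $X$ be as in Theorem \ref{main}, with $p_g(X)\ge1$. Then $\Phi_m$
is birational for every $m\ge5$.
\end{thm}

\begin{proof}
By \ref{models} we may suppose that $K_X$ is ample. Apply Proposition
\ref{key} with $L=K_X$ and $n=3$. Condition (i) is our hypothesis.
Condition (ii) holds by \ref{free}, as $m-1\ge4$. Condition (iii) holds
by \ref{vanishing}, as $m-3\ge2$.
\end{proof}

\begin{rem}
Let $X$ be a smooth projective $n$-fold with $K_X$ ample and
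$p_g(X)>0$. If $|kK_X|$ is free for all $k\ge n+2$, as Fujita's freeness
conjecture asserts, then Proposition \ref{key} shows in the same way
that $\Phi_m$ is birational for all $m\ge n+3$. For $n=4$ the freeness
is a theorem of Kawamata \cite{Ka97}, and a proof for all $n$ is
announced in \cite{OA}. Neither result is used in the rest of this note.
\end{rem}

\section{\bf Birationality via an irrational pencil}

It remains to treat 3-folds without a canonical section.

\begin{thm}\label{zero}
Let $X$ be as in Theorem \ref{main}, with $p_g(X)=0$. Then $\Phi_m$ is
birational for every $m\ge5$.
\end{thm}

\begin{proof}
Since $X$ has canonical singularities, it has the same pluricanonical
sections as the smooth model $V$ of \ref{chi}. We work on $V$. Put
$q:=h^0(V,\Omega_V^1)$. Hodge symmetry, $p_g(V)=0$ and \ref{chi} give
$$1-q+h^0(V,\Omega_V^2)=\chi(\OO_V)\le-1,$$
that is, $h^0(V,\Omega_V^2)\le q-2$. In particular there is a non-zero
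holomorphic 1-form $\eta$, and the kernel of
$$\eta\wedge{}:H^0(V,\Omega_V^1)\longrightarrow H^0(V,\Omega_V^2)$$
has dimension at least 2. By \ref{classical}(a), there is a fibration
$h:V\to B$ onto a smooth curve of genus $g\ge2$.

Set $\GG:=h_*(\omega_{V/B}^{\otimes m})$, so that
$h_*(\omega_V^{\otimes m})=\GG(mK_B)$. Choose a dense open set
$B^\circ\subset B$ such that, for each $b\in B^\circ$, the fiber $F_b$
of $h$ is a smooth surface of general type and the fiber of the vector
bundle $\GG(mK_B)$ at $b$ is $H^0(F_b,mK_{F_b})$. Let $b\ne b'$ be
points of $B^\circ$. By Serre duality,
$$H^1(B,\GG(mK_B-b-b'))^\vee
=\operatorname{Hom}\bigl(\GG,\OO_B((1-m)K_B+b+b')\bigr).$$
The line bundle on the right has degree $2-(m-1)(2g-2)<0$, so this
group vanishes by \ref{classical}(b). Hence the restriction map
$$H^0(V,mK_V)\longrightarrow
H^0(F_b,mK_{F_b})\oplus H^0(F_{b'},mK_{F_{b'}})$$
is surjective.

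It follows that, away from the base locus of $|mK_V|$, points lying
over different points of $B^\circ$ have different images under
$\Phi_m$. It also follows that $\Phi_m$ restricts on each $F_b$ to the
$m$-canonical map of $F_b$, which is birational by \ref{classical}(c).
So $\Phi_m$ is generically injective, and hence birational onto its
image.
\end{proof}

By \ref{free}, $\Phi_m$ is a morphism on $X$ for $m\ge5$, and by
Theorems \ref{positive} and \ref{zero} it is birational. This proves
Theorem \ref{main}.

\end{document}
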